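\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OO}{\mathbb O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\WW}{\mathcal W}
\newcommand{\Mat}{\mathrm M}
\numberwithin{equation}{section}
\title[The free alternative ring on three generators]{The free alternative ring on three generators:\\ absence of torsion and octonion coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that the additive group of the free alternative ring on three generators is free, answering a question of Pchelintsev in the Dniester Notebook. Over every commutative ring, the free alternative algebra of rank three is a subdirect product of the free associative algebra and the algebra of three generic octonions. Its associator ideal is a free module of rank eight over a polynomial ring in ten traces and norms. This gives an explicit integral basis and a Hilbert series independent of the characteristic. As an application, we show that the algebra is semiprime over every field, including those of characteristic two and three, and we determine its center.
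\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:introduction}
By Artin's theorem, the free alternative ring on two generators is the free associative ring. A third generator allows octonionic representations, and with sufficiently many generators there are nilpotent ideals and additive torsion, which neither the free associative ring nor the generic octonions detect. This paper determines the free alternative ring in rank three, the first nonassociative case.

Shirshov asked for bases of free alternative algebras \cite[Problem~1.160]{Dniester}. Iltyakov constructed one in rank three and proved semiprimeness, under restrictions on the characteristic \cite{Iltyakov}. His basis involves division by two and does not describe the ring over $\ZZ$. Pchelintsev showed that free alternative rings of large rank have torsion \cite{Pchelintsev}, and asked whether the additive group of the free alternative ring on three generators is torsion-free \cite[Part Three]{Dniester}. We prove that it is.

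The Cayley-module viewpoint comes from Chapman's decomposition of alternative Clifford algebras \cite{Chapman}, which rests on the coordinatization theorem of L\'opez Sol\'is and Shestakov \cite{LS}. There two generators produce a $2\times2$ matrix algebra and a Cayley module, and the commutators of the coordinate ring annihilate this module. The nonassociative part therefore has commutative coordinates, and it can be matched with an explicit octonion model. A free ring has no matrix units or central idempotents, but a similar annihilation holds as a classical identity of multiplication operators. We use it to show, one degree at a time, that ten operators act on the associator of the generators as commuting scalars.

All algebras are unital; the free ring without identity is the part of positive degree. For a commutative ring $F$, let $A=A_F$ be the free alternative $F$-algebra on $x,y,z$. Let $D$ be its associator ideal, that is, the kernel of $A\to F\langle x,y,z\rangle$, and put
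\[
 u=(x,y,z)=(xy)z-x(yz).
\]
We write $\OO(K)$ for the split octonion algebra over a commutative ring $K$, with trace $t$, norm $n$, and polar form $n(a,b)=n(a+b)-n(a)-n(b)$. Let $P$ be the polynomial ring over $F$ in $24$ variables, and let
\[
 \pi:A\longrightarrow\OO(P)
\]
send $x,y,z$ to the three generic octonions having these variables as coordinates. We keep the letters $x,y,z,u$ for the images.

\begin{theorem}\label{thm:main}
The additive group of the free alternative ring $A_\ZZ$ on three generators is free. For every commutative ring $F$, the homomorphism
\[
 A_F\longrightarrow F\langle x,y,z\rangle\times\OO(P)
\]
is injective.
\end{theorem}

Thus an integer polynomial in three variables is an identity of all alternative rings exactly when it holds in associative rings and in $\OO(\ZZ)$. Theorem~\ref{thm:main} follows from a description of $D$. Let $S\subset P$ be the $F$-algebra generated by
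\begin{equation}\label{eq:ten}
 \begin{gathered}
 t(x),\ t(y),\ t(z),\qquad n(x),\ n(y),\ n(z),\\
 n(x,y),\ n(x,z),\ n(y,z),\qquad \tau=n(xy,z).
 \end{gathered}
\end{equation}

\begin{theorem}\label{thm:ideal}
Over every commutative ring $F$, the algebra $S$ is a polynomial ring on the ten elements \eqref{eq:ten}, and $\pi$ maps $D$ isomorphically onto the free $S$-module with basis
\begin{equation}\label{eq:eight}
 u,\quad xu,\quad yu,\quad zu,\quad x(yu),\quad x(zu),\quad y(zu),\quad x(y(zu)).
\end{equation}
In particular, $A_F$ is a free $F$-module with multigraded Hilbert series
\begin{equation}\label{eq:hilbert}
 \frac1{1-q_1-q_2-q_3}+
 \frac{q_1q_2q_3}{(1-q_1q_2q_3)\prod_i(1-q_i)^2\prod_{i<j}(1-q_iq_j)}.
\end{equation}
\end{theorem}

Theorem~\ref{thm:ideal} makes $D$ an $S$-module, and the center has a short description in these terms.

\begin{corollary}\label{cor:center}
Let $F$ be any field. Then $A_F$ is semiprime, $\ker\pi$ is the two-sided annihilator of $D$, and the center of $A_F$ is $F\oplus Su^2$.
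\end{corollary}

Section~\ref{sec:operators} collects the operator identities, and Section~\ref{sec:model} constructs the octonion model. The induction occupies two sections: Section~\ref{sec:relations} lifts the Cayley relations from the model to the free algebra, and Section~\ref{sec:ideal} shows that they determine the associator ideal over an algebraically closed field. Section~\ref{sec:integers} passes to $\ZZ$ and proves the statements above. Section~\ref{sec:comparison} relates them to earlier work.

\section{Multiplication operators and Cayley modules}\label{sec:operators}
In an alternative algebra, let $L_a$ and $R_a$ be left and right multiplication by $a$, and put
\[
 T_a=L_a+R_a,\qquad U_a=L_aR_a=R_aL_a,\qquad \delta_{ab}\,c=(a,b,c).
\]
Alternation of the associator gives
\begin{equation}\label{eq:basic}
 \delta_{ab}=[L_a,R_b]=[R_a,L_b],\quad
 L_{ab}=L_aL_b+\delta_{ab},\quad R_{ab}=R_bR_a-\delta_{ab}.
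\end{equation}
The Moufang identities $(a,b,ac)=(a,b,c)a$ and $(a,b,ca)=a(a,b,c)$, for which see \cite[Chapter~2]{ZSSS}, read
\begin{equation}\label{eq:moufang}
 \delta_{ab}L_a=R_a\delta_{ab},\qquad \delta_{ab}R_a=L_a\delta_{ab}.
\end{equation}
The same holds with $L_b,R_b$ in place of $L_a,R_a$, since $\delta_{ba}=-\delta_{ab}$. Hence $\delta_{ab}$ commutes with $T_a,U_a,T_b,U_b$. Define
\begin{equation}\label{eq:lambda}
 \begin{aligned}
 \lambda_{ab}&=[T_a,L_b]=[L_a,L_b]+\delta_{ab}=L_{ab}-L_bL_a,\\
 \rho_{ab}&=[T_a,R_b]=[R_a,R_b]+\delta_{ab}.
 \end{aligned}
\end{equation}
Both operators are bilinear and alternating in $a,b$.

\begin{lemma}\label{lem:operators}
In every alternative algebra, $\lambda_{ab}$ commutes with $R_a$ and $R_b$, and
\begin{gather}
 [U_a,L_b]=R_a\lambda_{ab},\qquad [U_a,R_b]=L_a\rho_{ab},\label{eq:U}\\
 \lambda_{ab}\delta_{ab}=0.\label{eq:annihilation}
\end{gather}
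\end{lemma}
\begin{proof}
Omit the indices $ab$. We have
\[
 [R_a,\lambda]=[T_a,[R_a,L_b]]=[T_a,\delta]=0,
\]
and $[R_b,\lambda]=0$ follows by alternation. By \eqref{eq:basic} and \eqref{eq:moufang},
\begin{align*}
 [U_a,L_b]&=[L_a,L_b]R_a+L_a\delta=\lambda R_a=R_a\lambda,\\
 [U_a,R_b]&=L_a[R_a,R_b]+\delta R_a=L_a\rho.
\end{align*}

Linearizing $(a,b,ca)=a(a,b,c)$ in $a$ gives
\[
 (a,b,ce)+(e,b,ca)=a(e,b,c)+e(a,b,c).
\]
Take $e=ba$. Since $(ba,b,c)=(a,b,c)b$, this becomes
\[
 \delta R_{ba}+R_b\delta R_a=L_aR_b\delta+L_{ba}\delta.
\]
Substitute $R_{ba}=R_aR_b+\delta$ and $L_{ba}=L_bL_a-\delta$, and move $\delta$ to the right by \eqref{eq:moufang}. The result is $([L_a,L_b]+2\delta-[L_a,R_b])\delta=0$, which is \eqref{eq:annihilation}.
\end{proof}

Identity \eqref{eq:annihilation} is the classical relation $(a,b,(a,b,c))=[a,b](a,b,c)$. If $a,b$ generate a unital copy of $\Mat_2(F)$ over a field, the image of $\delta_{ab}$ is the Cayley module of \cite{LS}, on which $T_a$ and $U_a$ are the trace and determinant of $a$. In general, \eqref{eq:annihilation} says that the commutator $[T_a,L_b]$ kills that image. It resembles the annihilation of the Cayley module by coordinate commutators in \cite[Section~2]{Chapman}.

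Put $V=Fx+Fy+Fz\subset A$. A subscript $d$ on a graded module denotes the component of total degree $d$.

\begin{lemma}\label{lem:generation}
We have $D_d=0$ for $d<3$, $D_3=Fu$, and
\[
 D_d=\sum_{a\in V}\bigl(L_aD_{d-1}+R_aD_{d-1}\bigr)\qquad(d\ge4).
\]
\end{lemma}
\begin{proof}
Three elements of an alternative ring whose associator is zero generate an associative subring \cite{BK}. Hence $u$ generates the ideal $D$. By \eqref{eq:basic} and induction on the degree of a monomial $f$, the operators $L_f$ and $R_f$ lie in the algebra generated by the $L_a,R_a$ with $a\in V$.
\end{proof}

\section{The octonion model and its scalars}\label{sec:model}
All calculations in this section take place in octonion algebras. With $\bar a=t(a)-a$ and $t(a)=n(a,1)$, we use the standard identities
\begin{gather}
 n(ab,c)=n(b,\bar ac)=n(a,c\bar b),\qquad t(ab)=t(a)t(b)-n(a,b),\label{eq:adjoint}\\
 ab+ba=t(a)b+t(b)a-n(a,b),\qquad aba=t(ab)a-n(a)\bar b,\label{eq:quadratic}
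\end{gather}
see \cite[Chapter~1]{SV}. The alternative and Moufang laws turn them into
\begin{gather}
 L_a^2=t(a)L_a-n(a),\qquad L_aL_b+L_bL_a=t(a)L_b+t(b)L_a-n(a,b),\label{eq:clifford}\\
 L_aL_bL_a=t(ab)L_a-n(a)L_{\bar b}.\label{eq:triple}
\end{gather}
By \eqref{eq:quadratic},
\begin{equation}\label{eq:scalar}
 T_am=t(a)m,\qquad U_am=n(a)m\qquad\text{if } n(m,1)=n(m,a)=0.
\end{equation}

The first nine elements of \eqref{eq:ten} generate the same subalgebra $S_0$ as all the $t(a),n(a)$ with $a\in V$. For $a,b,c\in V$, the element $n(ab,c)$ lies in $S_0$ when two arguments agree, so it is alternating modulo $S_0$. Thus $S$ is generated by all the $t(a)$, $n(a)$, and $n(ab,c)$, and does not depend on the basis of $V$. Let
\[
 \WW=\{1,\ L_x,\ L_y,\ L_z,\ L_xL_y,\ L_xL_z,\ L_yL_z,\ L_xL_yL_z\},
\]
and define graded $S$-submodules of $\OO(P)$ by
\[
 M=Su,\qquad C_{ab}=M+L_aM+L_bM+L_aL_bM,\qquad \DD=\sum_{w\in\WW}wM,
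\]
where $a,b\in V$. By \eqref{eq:clifford}, $\DD$ is the smallest submodule containing $M$ and stable under every $L_a$ with $a\in V$. In particular, $C_{ab}\subset\DD$.

Any other basis of $V$ again generates $A$ freely and maps to a generic triple of octonions. Passing to it multiplies $u$ by a unit and preserves $S$, $M$, and $\DD$. \emph{Hence a statement proved for $x,y,z$ holds for every ordered basis of $V$.}

\begin{lemma}\label{lem:cayley}
For $a,b\in V$, the module $C_{ab}$ is orthogonal to $1,a,b,ab$ and stable under $L_a,L_b,R_a,R_b$. For $c\in Fa+Fb$, the operators $T_c,U_c$ act on it as $t(c),n(c)$. In particular, $\lambda_{ab}$ and $\rho_{ab}$ vanish on it.
\end{lemma}
\begin{proof}
For arbitrary octonions, both $n((ab)c,a)$ and $n(a(bc),a)$ equal $n(a)t(bc)$. Hence the form $n((a,b,c),e)$ is alternating in its four arguments. It vanishes for $e=1$, and also for $e=ab$ by Artin's theorem. Thus $u$ is orthogonal to $1$, to $V$, and to all products of two elements of $V$.

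For $a,b\in V$, the $P$-span of $1,a,b,ab$ is a subalgebra closed under conjugation. By \eqref{eq:adjoint}, its orthogonal module is stable under multiplication by $a,b$, and so contains $C_{ab}$. Now \eqref{eq:scalar} gives the action of $T_c,U_c$. Stability under $L_a,L_b$ follows from \eqref{eq:clifford}, and on $C_{ab}$ we have $R_a=t(a)-L_a$ and $R_b=t(b)-L_b$.
\end{proof}

\begin{lemma}\label{lem:tau}
For $m\in M$,
\begin{equation}\label{eq:tau}
 \delta_{xy}L_zm=-\tau m+n(x,z)R_ym-t(yz)L_xm+t(z)L_yL_xm.
\end{equation}
Consequently $\delta_{xy}L_zM\subset C_{xy}$ and $\DD\subset\pi(D)$.
\end{lemma}
\begin{proof}
Equation \eqref{eq:clifford} and the linearization of \eqref{eq:triple} give
\begin{align*}
 L_{xy}L_z+L_zL_{xy}&=t(xy)L_z+t(z)L_{xy}-\tau,\\
 L_xL_yL_z+L_zL_yL_x&=t(xy)L_z+t(yz)L_x-n(x,z)L_{\bar y}.
\end{align*}
Subtract and apply to $m$. Since $L_{xy}m=L_yL_xm$ and $L_{\bar y}m=R_ym$ by Lemma~\ref{lem:cayley}, we obtain \eqref{eq:tau}.

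The module $M\cap\pi(D)$ contains $u$ and is stable under the $T_a,U_a$ with $a\in V$, hence under $S_0$. By \eqref{eq:tau}, it is also stable under $\tau$. Thus $M\subset\pi(D)$, and then $\DD\subset\pi(D)$.
\end{proof}

\begin{lemma}\label{lem:independence}
If $F$ is an algebraically closed field, the elements \eqref{eq:ten} are algebraically independent, and the elements \eqref{eq:eight} are linearly independent over $P$. Also $n(u)\ne0$.
\end{lemma}
\begin{proof}
We use the coordinates of \cite{LS}, as in \cite[Section~2]{Chapman}:
\[
 \OO(F)=H\oplus H^\perp,\qquad H=\Mat_2(F),\qquad H^\perp=F^2\oplus F^2.
\]
The norm of $X+(v,w)$ is $\det X+\det(v,w)$. The decomposition is a $\ZZ/2$-grading, and $a(bm)=(ba)m$ for $a,b\in H$ and $m\in H^\perp$. Specialize
\[
 x=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix},\qquad
 y=\begin{pmatrix}\xi&1\\ \zeta&\eta\end{pmatrix},\qquad
 \alpha\ne\beta,\quad\zeta\ne0.
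\]
The values of $t(x),n(x),t(y),n(x,y),n(y)$ are
\[
 \alpha+\beta,\quad\alpha\beta,\quad\xi+\eta,\quad\alpha\eta+\beta\xi,\quad\xi\eta-\zeta,
\]
and these fill a dense subset of $F^5$. Both $1,x,y,xy$ and $1,x,y,yx$ are bases of $H$, and $[x,y]$ is invertible. Since the polar form on $H$ is nondegenerate, a choice of the matrix component of $z$ gives arbitrary values to $t(z),n(x,z),n(y,z),\tau$. The Pl\"ucker coordinate $\det(v,w)$ of its Cayley component then gives an arbitrary value to $n(z)$. This proves algebraic independence.

Now take $z\in H^\perp$ invertible. Then $u=[x,y]z\in H^\perp$ and $zu\in H$ are invertible. Therefore $u,xu,yu,x(yu)$ is a basis of $H^\perp$, and the other four elements of \eqref{eq:eight} form a basis of $H$. Thus the determinant of the eight generic elements is nonzero in the domain $P$, and so is $n(u)$.
\end{proof}

\section{The Cayley relations in the free algebra}\label{sec:relations}
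In this section and the next, $F$ is an algebraically closed field. By Lemmas~\ref{lem:generation} and~\ref{lem:independence}, $\pi$ maps $D_j$ isomorphically onto $\DD_j$ for $j\le3$. Fix $d\ge4$ and assume inductively that
\begin{equation}\label{eq:hypothesis}
 \pi\ \text{maps $D_j$ isomorphically onto $\DD_j$ for every $j<d$.}
\end{equation}
We identify these spaces. Expressions in the associator ideal of degree less than $d$ can therefore be calculated by the rules of Section~\ref{sec:model}. Expressions of degree $d$ are always taken in $A$.

\begin{proposition}\label{prop:relations}
If $a,b\in V$ and $c\in C_{ab}$ has degree at most $d-2$, then $\lambda_{ab}c=\rho_{ab}c=0$ in $A$.
\end{proposition}
\begin{proof}
For $\deg c<d-2$, this follows from \eqref{eq:hypothesis} and Lemma~\ref{lem:cayley}. For $s\in S_{d-5}$, put
\[
 \gamma_{ab}(s)=\lambda_{ab}(su)\in D_d,
\]
and extend $\gamma_{ab}$ by zero to the other homogeneous components of $S$. This is linear in $s$, and bilinear and alternating in $a,b\in V$.

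\smallskip
\emph{Step 1: reduction to scalars.} Let
\[
 J=R_xC_{xy}+R_yC_{xy},
\]
a graded $S$-submodule of $C_{xy}$. Since $\lambda_{xy}$ commutes with $R_x,R_y$ and kills $C_{xy}$ in degree $d-3$, it kills $J_{d-2}$. On $C_{xy}/J$, the operators $L_x,L_y$ act as $t(x),t(y)$. Hence $C_{xy}=M+J$, and for the assertion about $\lambda$ it suffices to prove $\gamma_{xy}=0$.

Moreover, $n(x)m=R_xL_xm\in J$ for $m\in M$. Applying this to every basis gives
\begin{equation}\label{eq:norm-one}
 \gamma_{ab}(n(a)s)=0\qquad(a,b\in V,\ s\in S).
\end{equation}
Let $\mathfrak n\subset S$ be the ideal generated by all $n(a)$ with $a\in V$. If $a',a''\in V$ are linearly independent, the alternating map
\[
 (a,b)\longmapsto\gamma_{ab}(n(a')n(a'')s)
\]
vanishes for $a=a'$ and for $a=a''$. Since $\dim V=3$, it is zero. By Zariski density the same holds for all $a',a''$. Thus
\begin{equation}\label{eq:norm-two}
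 \gamma_{ab}(\mathfrak n^2)=0.
\end{equation}

\smallskip
\emph{Step 2: scalars supplied by associators.} Consider the graded subspace
\[
 E=\{s\in S: su\in\pi(\delta_{xy}A)+J\}.
\]
By \eqref{eq:annihilation}, \eqref{eq:hypothesis}, and Step~1, we have $\gamma_{xy}(E)=0$. Since $T_x,T_y$ commute with $\delta_{xy}$ and act on $C_{xy}$ as $t(x),t(y)$, the space $E$ is stable under multiplication by $t(x)$ and $t(y)$.

Put $h_{-1}=0$, $h_0=1$, and $h_{l+1}=t(z)h_l-n(z)h_{l-1}$. In the octonions,
\[
 z^{l+1}=h_lz-n(z)h_{l-1},\qquad h_l\equiv t(z)^l\pmod{\mathfrak n}.
\]
With $\sigma=\tau-t(x)n(y,z)$, we claim that $E$ contains
\begin{equation}\label{eq:E}
 h_l,\qquad t(x)n(z)h_l,\qquad t(y)n(z)h_l,\qquad n(x,z),\qquad \sigma S
\end{equation}
for all $l\ge0$. We calculate $\pi(\delta_{xy}f)$ for suitable $f\in A$.

For $f=z^{l+1}$, the value is $h_lu$. For $f=z[z^{l+1},x]z$, we have $\pi(f)=n(z)h_l[z,x]$ by \eqref{eq:scalar}, because $[z,x]$ is orthogonal to $1$ and $z$. By \eqref{eq:moufang},
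\[
 \delta_{xy}[z,x]=(L_x-R_x)u\equiv t(x)u\pmod J.
\]
This gives the second entry of \eqref{eq:E}, and $f=z[z^{l+1},y]z$ gives the third. For $f=T_x(z^2)-zxz$, equation \eqref{eq:quadratic} gives the value
\[
 \bigl(t(x)t(z)-t(xz)\bigr)u=n(x,z)u.
\]
Finally, for $s\in S$, Lemma~\ref{lem:tau} supplies $f\in D$ with $\pi(f)=z(su)$. By \eqref{eq:tau}, the value modulo $J$ is
\[
 \bigl(-\tau-t(yz)t(x)+t(z)t(y)t(x)\bigr)su=-\sigma su.
\]
The claim follows.

\smallskip
\emph{Step 3: all scalars.} Since $\sigma\equiv\tau$ modulo $\mathfrak n$,
\begin{equation}\label{eq:S}
 S=F[t(x),t(y),t(z)]+\mathfrak n+\sigma S.
\end{equation}
We first show that $\gamma_{xy}(n(z)S)=0$. By \eqref{eq:norm-two}, \eqref{eq:E}, and \eqref{eq:S}, only the elements $n(z)t(x)^it(y)^jt(z)^l$ need to be considered. If $i+j>0$, such an element is congruent modulo $\mathfrak n^2$ to $t(x)^it(y)^jn(z)h_l\in E$, so $\gamma_{xy}$ kills it.

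For $i=j=0$, take $a=z+\theta x$ and $b=y$ in \eqref{eq:norm-one}, with $\theta\in F$. The coefficient of $\theta$ gives
\[
 \gamma_{xy}\bigl(n(z)t(z)^l\bigr)=-\gamma_{zy}\bigl(n(x,z)t(z)^l\bigr).
\]
By Step~2, $\gamma_{xy}(n(x,z)t(x)^l)=0$. The same statement for the basis $z,y,x$ says that the right side vanishes. Thus $\gamma_{xy}(n(z)S)=0$.

Applying this to the bases $x,y,a$ gives $\gamma_{xy}(n(a)S)=0$ for $a\notin Fx+Fy$. For $a\in Fx+Fy$, the same conclusion follows from \eqref{eq:norm-one}. Hence $\gamma_{xy}(\mathfrak n)=0$. Every monomial $t(x)^it(y)^jt(z)^l$ is congruent modulo $\mathfrak n$ to $t(x)^it(y)^jh_l\in E$. By \eqref{eq:S}, $\gamma_{xy}=0$.

\smallskip
\emph{Step 4: the right multiplications.} The anti-automorphism of $A$ fixing $V$ interchanges $\lambda_{ab}$ and $\rho_{ab}$, so it suffices to see that it preserves $C_{ab}$. Let $\iota$ be the automorphism of $P$ that replaces the three generic octonions by their conjugates. Under $\pi$, our anti-automorphism corresponds to $f\mapsto\overline{\iota(f)}$. It fixes $u$. For $a',a'',a'''\in V$, the map $\iota$ fixes $t(a'),n(a')$ and sends $n(a'a'',a''')$ to $n(a''a',a''')$. Thus $M$ is preserved. So is $C_{ab}$, being the smallest subspace containing $M$ and stable under $L_a,L_b,R_a,R_b$.
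\end{proof}

\begin{corollary}\label{cor:commute}
Let $a,b\in V$ and $c\in C_{ab}$, and let $\mu$ be a product of operators among $L_a,L_b,R_a,R_b$. Then, in $A$,
\[
 T_a\mu c=\mu T_ac,\qquad U_a\mu c=\mu U_ac,
\]
each equality holding whenever its total degree is at most $d$.
\end{corollary}
\begin{proof}
The operators $T_a,U_a$ commute with $L_a,R_a$. Their commutators with $L_b,R_b$ are given by \eqref{eq:lambda} and \eqref{eq:U}, and vanish by Proposition~\ref{prop:relations}. Since $C_{ab}$ is stable under the factors of $\mu$, we can move $T_a$ or $U_a$ past them one at a time.
\end{proof}

\section{The associator ideal over a field}\label{sec:ideal}
We retain \eqref{eq:hypothesis} and bound the dimension of $D_d$. The letter $m$ denotes a homogeneous element of $M$ of the degree required by the expression in which it occurs.

Let $\mathfrak a\subset S$ be the ideal generated by the $t(a),n(a)$ with $a\in V$. The space $M/\mathfrak aM$ has basis $u,\tau u,\tau^2u,\ldots$, in degrees $3,6,9,\ldots$. Since $d\ge4$, we can put
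\[
 \epsilon=\dim(M/\mathfrak aM)_d=\dim(M/\mathfrak aM)_{d-3}.
\]
Let $B_0\subset D_d$ be spanned by the elements $T_am$ and $U_am$, for $a\in V$. Let $B\subset D_d$ be spanned by $B_0$ and the elements
\[
 L_am,\qquad L_aL_bm,\qquad L_aL_bL_cm\qquad(a,b,c\in V).
\]
Neither space depends on a basis of $V$. Corollary~\ref{cor:commute} gives
\begin{equation}\label{eq:in-B}
 T_a(C_{ab})_{d-1}\subset B,\qquad U_a(C_{ab})_{d-2}\subset B.
\end{equation}

\begin{lemma}\label{lem:B}
We have $\dim B\le\dim\DD_d-\epsilon$.
\end{lemma}
\begin{proof}
Let $s_1,\ldots,s_9$ be the first nine elements of \eqref{eq:ten}. The corresponding operators $\hat s_1,\ldots,\hat s_9$ are
\begin{equation}\label{eq:nine}
 T_x,\ T_y,\ T_z,\quad U_x,\ U_y,\ U_z,\quad U_{x,y},\ U_{x,z},\ U_{y,z},
\end{equation}
where $U_{a,b}=U_{a+b}-U_a-U_b$. The space $B_0$ is spanned by the elements $\hat s_i(su)$ of degree $d$, with $s$ a monomial in \eqref{eq:ten}.

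Suppose $s_is=s_js'$ with $i\ne j$. Then $s=s_js''$ and $s'=s_is''$ for a monomial $s''$. By Corollary~\ref{cor:commute}, $T_a,U_a$ commute with $T_b,U_b$ on $M$ in total degree $d$. Therefore
\[
 \hat s_i(su)=\hat s_i\hat s_j(s''u)=\hat s_j\hat s_i(s''u)=\hat s_j(s'u).
\]
Thus $\hat s_i(su)$ depends only on the monomial $s_is$, and
\[
 \dim B_0\le\dim(\mathfrak aM)_d=\dim M_d-\epsilon.
\]

The equality $L_a^2=L_aT_a-U_a$ and Corollary~\ref{cor:commute} give
\begin{gather*}
 L_aL_am=L_aT_am-U_am,\\
 L_aL_aL_bm=L_bL_aL_am+(L_aL_b-L_bL_a)T_am,\\
 L_bL_aL_am=L_bL_aT_am-L_bU_am.
\end{gather*}
Here $T_am$ and $U_am$ lie in $M$ whenever their degree is less than $d$. Hence $L_aL_bm$ and $L_aL_bL_cm$ are alternating in their arguments from $V$, modulo $B_0$ and the elements given by shorter words. So $B$ is spanned by $B_0$ and the $wM_{d-|w|}$ with $1\ne w\in\WW$, where $|w|$ is the length. The result follows because $\dim\DD_d=\sum_{w\in\WW}\dim M_{d-|w|}$ by Lemma~\ref{lem:independence}.
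\end{proof}

For $m\in M$ of degree at most $d-3$, put
\begin{equation}\label{eq:kappa}
 \kappa(m)=\lambda_{xy}L_zm=[L_x,L_y]L_zm+\delta_{xy}L_zm.
\end{equation}
By Proposition~\ref{prop:relations}, the trilinear expression $\lambda_{ab}L_cm$ vanishes if two of $a,b,c\in V$ agree. It therefore equals $\det(a,b,c)\kappa(m)$, with the determinant taken in the basis $x,y,z$. Since $\lambda_{ac}m=0$,
\begin{equation}\label{eq:T}
 T_aL_bL_cm=L_bL_cT_am+\det(a,b,c)\kappa(m).
\end{equation}
A change of basis multiplies $\kappa$ by a nonzero constant. Hence the space
\[
 B'=B+\kappa(M_{d-3})
\]
is independent of the basis.

\begin{lemma}\label{lem:Bprime}
We have $\dim B'\le\dim\DD_d$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:B}, it suffices to prove that $\kappa$ maps $(\mathfrak aM)_{d-3}$ into $B$. That space is spanned by elements $T_am$ and $U_am$, and after a change of basis we may assume $a=x$. Let $\Theta$ be $T_x$ or $U_x$. It commutes with $\delta_{xy}$, and $L_z\Theta m=\Theta L_zm$ by Corollary~\ref{cor:commute}. Thus \eqref{eq:kappa} gives
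\[
 \kappa(\Theta m)\equiv\delta_{xy}L_z\Theta m=\Theta\,\delta_{xy}L_zm\pmod B.
\]
The element $\delta_{xy}L_zm$ has degree less than $d$ and lies in $C_{xy}$ by Lemma~\ref{lem:tau}. Now apply \eqref{eq:in-B}.
\end{proof}

\begin{lemma}\label{lem:span}
We have $D_d=B'$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:generation}, we must show that $L_a$ and $R_a$ map $\DD_{d-1}$ into $B'$ for every $a\in V$. Let $\DD'$ be the sum of the modules $C_{bc}$ with $b,c\in V$. By the definition of $B$, we have $L_a\DD'_{d-1}\subset B$. By \eqref{eq:in-B} and \eqref{eq:T}, we have $T_a\DD'_{d-1}\subset B'$. Hence
\begin{equation}\label{eq:short}
 L_a\DD'_{d-1}+R_a\DD'_{d-1}\subset B'.
\end{equation}

It remains to multiply $W=L_xL_yL_zm$, with $m\in M_{d-4}$, by $a$. By \eqref{eq:clifford}, a change of basis multiplies $W$ by a nonzero constant modulo $\DD'$. We may therefore assume $a=x$. In degree $d-1$, equations \eqref{eq:kappa}, \eqref{eq:clifford}, and \eqref{eq:tau} give
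\begin{equation}\label{eq:two}
 \kappa(m)\equiv2W\pmod{\DD'}.
\end{equation}
Put $v=L_yL_zm$, so that $W=L_xv$. Using \eqref{eq:U}, Corollary~\ref{cor:commute}, and then \eqref{eq:short} and \eqref{eq:two}, we obtain
\[
 R_xW=U_xv=L_yL_zU_xm+R_x\kappa(m)\equiv2R_xW\pmod{B'}.
\]
Subtracting $R_xW$ from both sides shows that $R_xW\in B'$. Similarly, by \eqref{eq:T},
\begin{align*}
 L_xW=L_xT_xv-U_xv
 &=L_xL_yL_zT_xm+L_x\kappa(m)-R_xW\\
 &\equiv2L_xW\pmod{B'}.
\end{align*}
Hence $L_xW\in B'$. Both conclusions hold in every characteristic.
\end{proof}

\begin{proposition}\label{prop:field}
Over every algebraically closed field, $\pi$ maps $D$ isomorphically onto $\DD$.
\end{proposition}
\begin{proof}
Under \eqref{eq:hypothesis}, Lemmas~\ref{lem:Bprime} and~\ref{lem:span} give $\dim D_d\le\dim\DD_d$, while $\DD_d\subset\pi(D_d)$ by Lemma~\ref{lem:tau}. Thus $\pi$ maps $D_d$ isomorphically onto $\DD_d$, and the induction is complete.
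\end{proof}

\section{The integral basis and the center}\label{sec:integers}
Formula \eqref{eq:tau} shows that multiplication by $\tau$ on $M$ is induced by
\[
 \hat\tau=-\delta_{xy}L_z+R_yU_{x,z}-L_x(T_yT_z-U_{y,z})+L_yL_xT_z.
\]
With the operators \eqref{eq:nine}, consider the elements
\begin{equation}\label{eq:basis}
 w\,\hat s_1^{\,e_1}\cdots\hat s_9^{\,e_9}\,\hat\tau^{\,e_{10}}u\in D_\ZZ
 \qquad(w\in\WW,\ e_i\ge0).
\end{equation}
Their images under $\pi$ are the elements $s_1^{e_1}\cdots s_9^{e_9}\tau^{e_{10}}\,wu$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:ideal}]
The alternative laws are preserved by scalar extension, so $A_F=A_\ZZ\otimes F$ for every commutative ring $F$. The quotient $\ZZ\langle x,y,z\rangle$ is a free abelian group. Hence $D_\ZZ$ is a direct summand of $A_\ZZ$, and $D_F=D_\ZZ\otimes F$.

Fix a degree $d$, and let $G$ be the finitely generated abelian group $(D_\ZZ)_d$. By Proposition~\ref{prop:field} and Lemma~\ref{lem:independence}, the elements \eqref{eq:basis} of degree $d$ form a basis of $G\otimes F$ for every algebraically closed field $F$. The subgroup they generate has a finitely generated quotient that vanishes modulo every prime, so they generate $G$. They are also independent in $G\otimes\mathbb Q$. Thus they form a basis of $G$, and $A_\ZZ$ is a free abelian group.

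The map $\pi$ sends $G$ to the degree-$d$ part of $\OO(P_\ZZ)$, a finitely generated free abelian group. By Proposition~\ref{prop:field}, this map is injective modulo every prime. It is therefore split injective, and remains injective after tensoring with any $F$. So $D_F\cap\ker\pi=0$, which proves Theorem~\ref{thm:main}.

It also follows that the elements $s_1^{e_1}\cdots s_9^{e_9}\tau^{e_{10}}\,wu$ are an $F$-basis of $\pi(D_F)$. This says that $S$ is a polynomial ring and that $\pi(D_F)$ is free over it with basis \eqref{eq:eight}. The Hilbert series of $D_F$ is consequently
\[
 \frac{q_1q_2q_3\prod_i(1+q_i)}
 {(1-q_1q_2q_3)\prod_i(1-q_i)(1-q_i^2)\prod_{i<j}(1-q_iq_j)},
\]
which gives \eqref{eq:hilbert}.
\end{proof}

The elements \eqref{eq:basis}, together with one fixed bracketing of each word in $x,y,z$, are thus a basis of $A_F$ over every commutative ring $F$.

\begin{proof}[Proof of Corollary~\ref{cor:center}]
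Let $K$ be the fraction field of $P$. By Lemma~\ref{lem:independence}, applied over an algebraic closure of $F$, the elements \eqref{eq:eight} form a $K$-basis of the central simple algebra $\OO(K)$. An ideal of $A$ with square zero therefore has zero image in $\OO(K)$, as it does in the domain $F\langle x,y,z\rangle$. It is zero by Theorem~\ref{thm:main}.

The ideals $D$ and $\ker\pi$ have zero intersection, so they annihilate each other. Conversely, $fu=0$ implies $\pi(f)=0$, because $n(u)\ne0$.

By Theorem~\ref{thm:main}, an element of $A$ is central exactly when both of its images are central. The center is therefore $F\oplus(\DD\cap K)$, where $D$ is identified with $\DD$. By Lemma~\ref{lem:cayley}, $y(zu)$ has trace zero and $T_x(zu)=t(x)zu$. Hence \eqref{eq:quadratic} gives
\[
 \kappa(u)=T_x(y(zu))-t(x)\,y(zu)=-n\bigl(x,y(zu)\bigr)\in K.
\]
On the other hand, \eqref{eq:kappa} and \eqref{eq:clifford} give
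\[
 \kappa(u)\equiv\bigl(2L_xL_y-t(x)L_y-t(y)L_x+n(x,y)\bigr)L_zu\pmod{C_{xy}}.
\]
Two coordinates of $\kappa(u)$ in the basis \eqref{eq:eight} are thus $-t(x)$ and $-t(y)$, which are coprime in the polynomial ring $S$. It follows that $\DD\cap K=S\kappa(u)$. Finally, $u^2=-n(u)$ is a nonzero element of $\DD\cap K$ of degree six, which is the degree of $\kappa(u)$. Hence $S\kappa(u)=Su^2$.
\end{proof}

\section{Comparison with earlier results}\label{sec:comparison}

\subsection{Iltyakov's basis}
The basis of \cite{Iltyakov}, recalled in \cite[Section~3.2]{Dotsenko}, is also obtained from ten operators and eight families of elements, so that shape of the answer is due to Iltyakov. Counting his elements gives the series \eqref{eq:hilbert}, with ranks
\[
 3,\ 9,\ 28,\ 87,\ 267,\ 804,\ 2388
\]
in degrees one through seven. His operators use the Jordan product $\frac12(ab+ba)$, and clearing denominators does not produce an integral basis. Already in degree four it gives the elements $ua+au$ and $ua-au$, for $a\in\{x,y,z\}$, which agree modulo two. The contribution of the present paper is the structure over $\ZZ$, with no prime excluded. In the characteristics covered by \cite{Iltyakov}, our argument is a new proof of his description.

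The ring $S$ is familiar from the $G_2$-invariants of octonions; see \cite{Schwarz} for characteristic zero and \cite{ZS} for odd characteristic. We have not needed to identify it with a full ring of invariants.

The question from \cite[Part Three]{Dniester} is quoted from memory, and our account of \cite{Iltyakov} follows \cite{Dotsenko,Kornev} where they describe it. We have not seen the short note \cite{Prokhanov} on the same algebra, which precedes the fourth edition of the Notebook. None of these sources is used in the proofs.

\subsection{More generators}
Neither assertion of Theorem~\ref{thm:main} extends to arbitrary rank. Free alternative algebras of large rank are not semiprime \cite[Chapter~13]{ZSSS}, and the corresponding rings have torsion \cite{Pchelintsev}. Dzhumadil'daev and Zusmanovich computed that the multilinear component of degree six has dimension $1080$ in characteristic zero and $1081$ in characteristic three \cite{DZ}. Thus there is $3$-torsion on six generators. Our proof uses rank three in the freeness of $\DD$, in \eqref{eq:norm-two}, and in \eqref{eq:T}, and it does not decide whether torsion occurs on four or five generators.

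\begin{thebibliography}{99}
\bibitem{BK} R.~H. Bruck and E. Kleinfeld, \emph{The structure of alternative division rings}, Proc. Amer. Math. Soc. \textbf{2} (1951), 878--890.
\bibitem{Chapman} A. Chapman, \emph{Alternative Clifford algebras: central decomposition and octonion quotients}, arXiv:2611.39954.
\bibitem{Dotsenko} V. Dotsenko, \emph{On the conjecture of Shang about free alternative algebras}, arXiv:2503.16074.
\bibitem{DZ} A. Dzhumadil'daev and P. Zusmanovich, \emph{The alternative operad is not Koszul}, Experiment. Math. \textbf{20} (2011), 138--144.
\bibitem{Dniester} V.~T. Filippov, V.~K. Kharchenko, and I.~P. Shestakov (eds.), \emph{Dniester Notebook: unsolved problems in the theory of rings and modules}, 4th ed., Novosibirsk, 1993; English translation in \emph{Non-associative algebra and its applications}, Lect. Notes Pure Appl. Math. \textbf{246}, 2006, 461--516.
\bibitem{Iltyakov} A.~V. Iltyakov, \emph{Free alternative algebras of rank 3}, Algebra i Logika \textbf{23} (1984), 136--158.
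\bibitem{Kornev} A.~I. Kornev, \emph{Free Malcev algebra of rank three}, arXiv:1103.6011.
\bibitem{LS} V.~H. L\'opez Sol\'is and I.~P. Shestakov, \emph{On a problem by Nathan Jacobson}, arXiv:2007.09313.
\bibitem{Pchelintsev} S.~V. Pchelintsev, \emph{On the torsion of a free alternative ring}, Siberian Math. J. \textbf{32} (1991), 1017--1023.
\bibitem{Prokhanov} N.~S. Prokhanov, \emph{On the free alternative algebra with three generators}, Russian Math. Surveys \textbf{42}:6 (1987), 243--244.
\bibitem{Schwarz} G.~W. Schwarz, \emph{Invariant theory of $G_2$ and $\mathrm{Spin}_7$}, Comment. Math. Helv. \textbf{63} (1988), 624--663.
\bibitem{SV} T.~A. Springer and F.~D. Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer, 2000.
\bibitem{ZSSS} K.~A. Zhevlakov, A.~M. Slin'ko, I.~P. Shestakov, and A.~I. Shirshov, \emph{Rings that are nearly associative}, Academic Press, 1982.
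\bibitem{ZS} A.~N. Zubkov and I.~P. Shestakov, \emph{Invariants of $G_2$ and $\mathrm{Spin}(7)$ in positive characteristic}, arXiv:1512.06354.
\end{thebibliography}
\end{document}
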